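\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{C}P^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Topological recursion singles out torus knots]{Topological recursion singles out torus knots and computes their colored Kauffman polynomials}
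\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the colored HOMFLY-PT polynomials of a framed knot are computed by topological recursion on a compact spectral curve, of any genus and with any Bergman kernel, if and only if they are those of a torus knot in its natural framing. The curve is then necessarily that of Brini--Eynard--Mari\~no.

We also extend the recursion for the extended Ooguri--Vafa partition function of torus knots to colored Kauffman polynomials. It takes place on the quotient of the same curve by an involution and has a single ramification point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brini, Eynard and Mari\~no~\cite{BEM} attached a rational curve to the torus knot $T[Q,P]$. They proposed that topological recursion on this curve, followed by a sum over $Q$ sheets, gives the colored HOMFLY-PT polynomials of the knot, and this was proved in~\cite{BEO}. Before the sheets are summed, the recursion gives the $n$-point functions of the extended Ooguri--Vafa partition function. This finer statement was conjectured in~\cite{DPSS} and proved by Dunin-Barkowski, Kazarian, Popolitov, Shadrin and Sleptsov~\cite{DKPSS}. It has since become a special case of general theorems on hypergeometric tau functions and symplectic duality~\cite{BDKS,ABDKS}. Hock and Shadrin~\cite{HS} recently transferred it to the augmentation curve of the torus knot, as proposed by Gu, Jockers, Klemm and Soroush~\cite{GJKS}.

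As statements about knots, these results concern one family of knots and one series of Lie algebras. We examine both restrictions.

The first one cannot be removed. The hope that auxiliary curves of this kind exist for other knots is expressed in~\cite{GJKS}. We allow any compact curve, any meromorphic function $X$, any differential $dy$, any Bergman kernel, and the sum over the sheets at any set of zeros of $X$. Theorem~\ref{thm:iff} says that such data compute the invariants of a framed knot \emph{if and only if} these invariants are those of some $T[Q,P]$ in the framing $PQ$. It also identifies the curve. Nothing is assumed about the knot; for instance, its Alexander polynomial may be trivial.

The second restriction can be removed. Theorem~\ref{thm:TR} treats the three classical series at once, and its linear case is the theorem of~\cite{DKPSS}. In the orthogonal and symplectic cases the curve is divided by $z\mapsto1/z$, the genus becomes a half-integer, and one more initial differential appears. This agrees with the orientifold picture of~\cite{SV,BFM}. The closest earlier result is due to Borot and Eynard~\cite{BE}. They showed that the large $N$ expansions of the $SO/Sp$ matrix models of Seifert spaces, which include the torus knot integral, can be computed by topological recursion, in a form that does not respect the topological grading. What we add is a graded recursion with one residue and explicit rational initial data, together with the identification of its full expansion.

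Several ideas are borrowed. The integral of Section~\ref{sec:classical} and its loop equations come from~\cite{Mar,BEM,BEO,BE}, and a decomposition of a curve into two slit spheres is used for a related ensemble in~\cite{CW}. Writing universal invariants as matrix integrals goes back to~\cite{GM}. Lemma~\ref{lem:K2} is an analogue of the $K_2$ property of $A$-polynomials~\cite{CCGLS}, whose relation to quantization is discussed in~\cite{GS}.

Two stronger statements are not proved here. Theorem~\ref{thm:iff} identifies the invariants of the knot, and we deduce its isotopy type only for alternating knots. Also, the theorem concerns Bergman kernels, whose only pole is on the diagonal. Kernels with further poles, such as those of~\cite{GJKS,HS}, are outside its scope.

\subsection{Organization of the paper}
Section~\ref{sec:statements} gives the definitions and the two theorems, and reduces Theorem~\ref{thm:iff} to a rigidity statement for the curve. Theorem~\ref{thm:TR} is proved in Section~\ref{sec:classical}. Section~\ref{sec:knots} establishes the properties of the disc and annulus functions of an arbitrary knot that we need. Section~\ref{sec:rigidity} derives the rigidity statement from them.

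\section{Ooguri--Vafa partition functions and topological recursion}\label{sec:statements}

\subsection{Partition functions}
We write $q=e^{\hbar/2}$, $A=e^{t/2}$ and $\zeta(u)=e^{u/2}-e^{-u/2}$. For a partition $\lambda$, let $s_\lambda(p)$ be the Schur function in the power sums $p_k$, let $\kappa_\lambda$ be the sum of the contents of $\lambda$, and put $\theta_\lambda^f=\exp\big(ft|\lambda|/2+f\hbar\kappa_\lambda\big)$. The \emph{$n$-point functions} of a series $Z(p)$ are
\[
H_{g,n}=\sum_{\mu_1,\dots,\mu_n\ge1}[\hbar^{2g-2+n}]\,\frac{\p^n\log Z}{\p p_{\mu_1}\cdots\p p_{\mu_n}}\bigg|_{p=0}X_1^{\mu_1}\cdots X_n^{\mu_n}.
\]

\subsubsection{Framed knots}
Let $K\subset S^3$ be a knot with framing $f\in\Z$. Let $H_\lambda(K)\in\Q(q)[A^{\pm1}]$ be its unreduced colored HOMFLY-PT invariant. At $A=q^N$ it is the quantum $\mathfrak{gl}_N$ invariant, and raising the framing by one multiplies it by $\theta_\lambda$. The Ooguri--Vafa partition function is $Z_K=\sum_\lambda H_\lambda(K)s_\lambda(p)$.

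Define a linear functional on symmetric functions by $\langle s_\lambda\rangle_K=H_\lambda(K)$. By the Cauchy identity, $\log Z_K$ generates the joint cumulants of the $p_\mu/\mu$ for this functional. It is well known that only integers $g\ge0$ occur in their expansion; see~\cite{LP}. The \emph{disc} and \emph{annulus functions} of $K$ are
\[
\eta=X\p_XH_{0,1},\qquad \beta=X_1\p_{X_1}X_2\p_{X_2}H_{0,2}.
\]

\subsubsection{Extended partition functions}
Let $\epsilon=0,1,-1$ stand for $\mathfrak{gl}_N$, $\mathfrak{so}_N$, $\mathfrak{sp}_N$. Here $N$ is the dimension of the defining representation and $t=(N-\epsilon)\hbar$. The universal characters $\chi^\epsilon_\lambda$ are given by the Cauchy--Littlewood identity
\begin{equation}\label{eq:Littlewood}
\sum_\lambda\chi^\epsilon_\lambda(p')s_\lambda(p)=\exp\sum_{k\ge1}\frac{2p'_kp_k-\epsilon^2p_k^2-\epsilon p_{2k}}{2k}.
\end{equation}
For $f\in\C$ define a linear functional and the \emph{extended Ooguri--Vafa partition function} by
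\[
\langle\chi^\epsilon_\lambda\rangle_f=\theta_\lambda^f\chi^\epsilon_\lambda(p^*),\qquad p_k^*=\epsilon+\frac{\zeta(kt)}{\zeta(k\hbar)},\qquad Z_f^\epsilon=\sum_\lambda\langle\chi^\epsilon_\lambda\rangle_f\,s_\lambda(p).
\]
By the Rosso--Jones formula~\cite{RJ,CC}, the invariant of $T[Q,P]$ with framing $PQ$ and color $\phi(p_1,p_2,\dots)$ is $\langle\phi(p_Q,p_{2Q},\dots)\rangle_{P/Q}$. For $\epsilon=\pm1$ these are the colored Kauffman invariants. For $\epsilon=0$ the function $Z^0_{P/Q}$ is that of~\cite{DKPSS}, up to rescaling the variables.

\subsection{Topological recursion}
Let $dx,dy$ be meromorphic differentials on a Riemann surface. Assume that the zeros of $dx$ are simple and that $dy$ is regular and nonzero there. Let $B$ be a \emph{Bergman kernel}: a symmetric bidifferential whose only singularity is a double pole on the diagonal, with biresidue $1$. Put $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. We also allow a differential $\omega_{1/2,1}$, regular at the zeros of $dx$, and let all genera run over $\frac12\Z_{\ge0}$.

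Near a zero $a$ of $dx$, with deck transformation $\sigma$, put
\[
\cQ_{g,n}=\omega_{g-1,n+2}(z,\sigma z,z_1,\dots,z_n)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=\{1,\dots,n\}}}\omega_{g_1,1+|I_1|}(z,z_{I_1})\,\omega_{g_2,1+|I_2|}(\sigma z,z_{I_2}).
\]
Let $\cQ'_{g,n}$ be this sum without the terms containing $\omega_{0,1}$. For $2g-1+n>0$ the recursion is
\begin{equation}\label{eq:TR}
\omega_{g,n+1}(z_0,z_1,\dots,z_n)=\frac12\sum_a\Res_{z\to a}\frac{\int_z^{\sigma z}B(\cdot,z_0)}{\omega_{0,1}(\sigma z)-\omega_{0,1}(z)}\,\cQ'_{g,n}.
\end{equation}
For $\omega_{1/2,1}=0$ this is the recursion of~\cite{EO}. The general case is obtained from it by replacing $\omega_{0,1}$ with $\omega_{0,1}+\hbar\omega_{1/2,1}$ and expanding in $\hbar$. So the usual properties hold~\cite{EO,BEO}. The $\omega_{g,n}$ with $2g-2+n>0$ are symmetric and have poles only at the zeros of $dx$. At these zeros $\omega_{g,n}(z,\dots)+\omega_{g,n}(\sigma z,\dots)$ and $\cQ_{g,n}/dx^2$ are regular. These are the \emph{linear} and \emph{quadratic loop equations}.

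\subsection{Main theorems}
We write the Brini--Eynard--Mari\~no curve as
\begin{equation}\label{eq:curve}
y=\log\frac{A-z}{1-Az},\qquad y(0)=\frac t2,\qquad x=\log z-fy.
\end{equation}
Both $dx$ and $dy$ change sign under $z\mapsto1/z$. The zeros of $dx$ are the solutions of $z+1/z=w_*$, where $w_*=(1+f)A+(1-f)A^{-1}$. Put
\begin{equation}\label{eq:data}
w=\frac1z+\epsilon^2z,\qquad B=\frac{dw_1dw_2}{(w_1-w_2)^2},\qquad \omega_{1/2,1}=\frac{\epsilon\,dz}{1-z^2}.
\end{equation}
We apply~\eqref{eq:TR} on the sphere with coordinate $w$. For $\epsilon=\pm1$ there is only one residue, at $w=w_*$, and $\omega_{1/2,1}=\epsilon\,dw/(4-w^2)$. The common sign ambiguity of $dx$ and $dy$ does not affect the recursion. Throughout, $B_X=dX_1dX_2/(X_1-X_2)^2$.

\begin{theorem}\label{thm:TR}
Let $\epsilon\in\{0,1,-1\}$, and let $f,t\in\C$ satisfy $f\ne0$, $A^2\ne1$, $w_*\ne\pm2$. The differentials obtained from \eqref{eq:curve} and \eqref{eq:data} expand at $z_i=0$, in the coordinates $X_i=e^{x(z_i)}$, as
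\[
\omega_{g,n}=d_1\cdots d_nH_{g,n}+\delta_{g,0}\delta_{n,1}\tfrac t2\,dx+\delta_{g,0}\delta_{n,2}B_X ,
\]
where $H_{g,n}$ are the $n$-point functions of $Z_f^\epsilon$.
\end{theorem}

For the converse, a \emph{compact spectral curve} consists of a compact connected Riemann surface $\Sigma$, a nonconstant meromorphic function $X$, a meromorphic differential $dy$, a Bergman kernel $B$, and a nonempty set $O$ of zeros of $X$. We take $dx=dX/X$ and $\omega_{1/2,1}=0$, with the above assumptions at the zeros of $dx$.

A \emph{sheet} is a local inverse of $X$. Let $S$ be the set of sheets that tend to $O$ as $X\to0$. For a differential $\omega$ put $\omega^S=\sum_{e\in S}e^*\omega$. For a multidifferential, take this sum in each variable.

\begin{definition}\label{def:computes}
A compact spectral curve \emph{computes} the framed knot $K$ at a given value of $A$ if $(dy)^S-d\eta$ is a constant multiple of $dx$, and the $n$-point functions of $Z_K$ satisfy
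\[
B^S=d_1d_2H_{0,2}+|S|\,B_X,\qquad \omega_{g,n}^S=d_1\cdots d_nH_{g,n}\quad(2g-2+n>0).
\]
\end{definition}

This is the prescription of~\cite{BEM,BEO}. A family of curves that works for generic $A$ works at some transcendental $A$, and we ask for no more than that.

\begin{theorem}\label{thm:iff}
For a knot $K$ with framing $f\in\Z$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some compact spectral curve computes $K$ at some transcendental value of $A$.
\item[(b)] There are coprime integers $Q\ge1$ and $P\ne0$ such that $f=PQ$ and all colored HOMFLY-PT invariants of $K$ equal those of $T[Q,P]$ with framing $PQ$.
\end{enumerate}
Moreover, every curve as in \textup{(a)} has the form
\[
\Sigma=\CP,\qquad X=z^Q\Big(\frac{1-Az}{A-z}\Big)^P,\qquad O=\{0\},\qquad dy=\frac1Q\,d\log\frac{A-z}{1-Az}
\]
for a pair as in \textup{(b)}, up to adding to $dy$ a differential invariant under the deck transformations.
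\end{theorem}

The unknot with framing $f\neq0$ is included as $T[1,f]$. The Alexander polynomial of a torus knot has coefficients $0,\pm1$, and the only alternating knots with this property are the $T[2,2n+1]$, $n\in\Z$~\cite{OS}. This gives:

\begin{corollary}
An alternating knot satisfies \textup{(a)} for some framing if and only if it is a torus knot or the unknot.
\end{corollary}

\subsection{Proof of the classification}
The main technical result, proved in Section~\ref{sec:rigidity}, is the following. A \emph{conjugate} of a compact spectral curve is its image under a field automorphism of $\C$.

\begin{proposition}\label{prop:rigid}
Suppose that a compact spectral curve computes $K$ at a transcendental value of $A$, and put $Q=|S|$. Then $f\ne0$. There are an integer $P\ge1$, nonzero numbers $t_j\to0$, and conjugates of the curve that compute $K$ at $A=e^{t_j/2}$ and have the following form.

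Put $\nu=f/(PQ)$, and let $x',y'$ be the functions \eqref{eq:curve} with $(P/Q,\nu t_j)$ in place of $(f,t)$. Then $\Sigma=\CP$, $O=\{0\}$, $X=e^{Qx'}$ and $\nu Q\,d\eta=(dy')^S$. The differential $\nu Q\,dy-dy'$ is invariant under the deck transformations.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
We use $\epsilon=0$ throughout. If $X=\xi^Q$, the sum over the $Q$ sheets sends $\xi^md\xi/\xi$ to $X^{m/Q}dX/X$ when $Q\mid m$, and to zero otherwise. So (b) implies (a) by Theorem~\ref{thm:TR} and the Rosso--Jones formula.

Assume (a). The differentials of the conjugate curves in Proposition~\ref{prop:rigid} are $\nu^{2g-2+n}$ times those of the curve $(x',y')$. Theorem~\ref{thm:TR} therefore gives
\begin{equation}\label{eq:scaled}
\langle p_{\mu_1}\cdots p_{\mu_n}\rangle_K(\hbar,t)=\langle p_{Q\mu_1}\cdots p_{Q\mu_n}\rangle_{P/Q}(\nu\hbar,\nu t)
\end{equation}
for $t=t_j$ and large $j$. The coefficients of the powers of $\hbar$ are entire in $t$, so \eqref{eq:scaled} holds for all $t$.

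We have $p_Q=\sum_{b=0}^{Q-1}(-1)^bs_{(Q-b,1^b)}$. The $b$-th hook has $\kappa_\lambda=Q(Q-1-2b)/2$ and $s_\lambda(p^*)=(-1)^bt/\zeta(Q\hbar)+O(t^2)$. Hence
\[
\langle p_Q\rangle_{P/Q}=\frac{t\,\zeta(PQ\hbar)}{\zeta(P\hbar)\zeta(Q\hbar)}+O(t^2).
\]
On the other hand $\langle p_1\rangle_K=t\,\Delta_K(e^\hbar)/\zeta(\hbar)+O(t^2)$, where $\Delta_K$ is the Alexander polynomial. So \eqref{eq:scaled} gives
\[
\Delta_K(e^\hbar)\,\zeta(\nu P\hbar)\,\zeta(\nu Q\hbar)=\nu\,\zeta(\hbar)\,\zeta(f\hbar).
\]
Apart from $\nu$, all factors are primitive integer Laurent polynomials in $e^{\hbar/(2PQ)}$, because $\Delta_K(1)=1$. By Gauss's lemma $\nu=\pm1$.

If $d=\gcd(P,Q)>1$, then at $\hbar=2\pi\ii/d$ the left side has at least a double zero and the right side a simple one. Thus $d=1$. Finally, changing the signs of $\hbar$ and $t$ amounts to changing the sign of $P$. So \eqref{eq:scaled} is statement (b) for the pair $(Q,\nu P)$. Undoing the field automorphism gives the stated form of the curve.
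\end{proof}

\section{Loop equations for the classical series}\label{sec:classical}

In this section we prove Theorem~\ref{thm:TR}. Expand both of its sides in the variables $A^fX_i$. Apart from the term $\frac t2dx$, the coefficients are rational in $(A,f)$ and regular under the hypotheses. We may therefore fix $f>0$ and take $t>0$ small. We show that both sides satisfy a system of equations with a unique solution. Put
\[
k_+(x)=\frac12\coth\frac x2,\quad k_-(x)=\frac1{2f}\coth\frac x{2f},\quad l_+(x)=\frac14\tanh\frac x2,\quad l_-(x)=\frac1{4f}\tanh\frac x{2f},
\]
and $k=k_++k_-$, $l=l_++l_-$. Then $l(x)=k(2x)-\frac12k(x)$. For a polynomial $h$ put
\[
\mathsf K_h(u,u')=(h(u)-h(u'))\,k(u-u').
\]

\subsection{A Gaussian integral}
Let $u_i$ be the standard orthonormal coordinates on the real Cartan subalgebra. The weights of the defining representation are the $u_i$ if $\epsilon=0$. Otherwise they are the $\pm u_i$, together with $0$ for odd $N$. Let $\Tr\phi$ be the sum of the values of $\phi$ at the weights, and put
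\[
\tr\phi=\Tr\phi-\tfrac\epsilon2\phi(0),\qquad\text{so that}\qquad \tr1=t/\hbar+\epsilon/2 .
\]
Let $\Delta(u)=\prod_{\alpha>0}\zeta(\alpha(u))$ be the Weyl denominator. For $\hbar>0$, let $\E$ be the expectation for the density proportional to $\Delta(u)\Delta(u/f)e^{-|u|^2/(2f\hbar)}$.

\begin{lemma}\label{lem:SD}
For fixed $\mu_i$ and large $N$ we have $\E\prod_i\Tr e^{-\mu_iu}=\langle\prod_ip_{\mu_i}\rangle_f$. Let $h,\phi_1,\dots,\phi_n$ be polynomials, with $h$ odd and the $\phi_i$ even if $\epsilon\ne0$. Then
\begin{multline}\label{eq:SD}
\E\bigg[\Big(\frac{\tr(uh)}{f\hbar}-\frac12(\tr\otimes\tr)\mathsf K_h+\epsilon\tr(hl)+\frac{\epsilon^2}4h'(0)\Big)\prod_i\tr\phi_i\bigg]\\
=(1+\epsilon^2)\sum_i\E\Big[\tr(h\phi_i')\prod_{j\ne i}\tr\phi_j\Big].
\end{multline}
\end{lemma}

\begin{proof}
Expand $\Delta(u)\chi^\epsilon_\lambda(e^u)$ and $\Delta(u/f)$ by Weyl's formula and integrate each exponential. With $\rho$ the Weyl vector, this gives
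\[
\E\,\chi^\epsilon_\lambda(e^u)=e^{f\hbar(\lambda,\lambda+2\rho)/2}\chi^\epsilon_\lambda(e^{\hbar\rho})=\theta_\lambda^f\chi^\epsilon_\lambda(p^*).
\]
The density is even in $u$, so the first claim follows.

Next integrate by parts along the vector field $(1+\epsilon^2)\sum_ih(u_i)\p_{u_i}$. The logarithmic derivative of $\zeta(a)\zeta(a/f)$ is $k(a)$. Also $\mathsf K_h(u,u)=2h'(u)$, and $\mathsf K_h(u,-u)=2h(u)k(2u)$ for odd $h$. Listing the positive roots, we find that their contributions and the divergence add up to
\[
\tfrac12(\Tr\otimes\Tr)\mathsf K_h-\epsilon\Tr\big(h(u)k(2u)\big)=\tfrac12(\tr\otimes\tr)\mathsf K_h-\epsilon\tr(hl)-\tfrac{\epsilon^2}4h'(0).
\]
The Gaussian factor and the $\tr\phi_i$ give the remaining terms of~\eqref{eq:SD}.
\end{proof}

Call $\E\prod_i\tr u^{m_i}$ a \emph{moment of degree} $\sum m_i$. Moments of degree $d$ have asymptotic expansions in $\hbar^{d/2}\C[[\hbar^{1/2}]]$. After Taylor expansion of $\mathsf K_h$ and $l$, equation \eqref{eq:SD} becomes a formal system for them. Put $\mathsf n=t/\hbar$.

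\begin{lemma}\label{lem:unique}
There are series $U_m\in\C[\mathsf n][[\hbar]]$ with the following property. Consider a formal solution of \eqref{eq:SD} with $\E1=1$ and $\tr1=\mathsf n+\epsilon/2$, in which odd functions have zero trace if $\epsilon\ne0$. Assume that its moments of degree $d$ lie either in $\hbar^{d/2}\C[[\hbar^{1/2}]]$, with $\mathsf n$ a number, or in $t^{d/2}\C((\mathsf n^{-1}))[[t^{1/2}]]$, with $\hbar=t/\mathsf n$. Then its moments are the $U_m$.
\end{lemma}

\begin{proof}
Take $h$ and the $\phi_i$ to be monomials. Then \eqref{eq:SD} writes any moment of degree $d>0$ as $\hbar$ times a linear combination of moments of degree at least $d-2$. The coefficients lie in $\C[\mathsf n]$, and there are finitely many terms of each degree. After $j$ iterations the terms of degree zero form a universal polynomial in $\mathsf n$ and $\hbar$, and the rest is divisible by $\hbar^j$.
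\end{proof}

\subsection{Two discs on the spectral curve}
From now on we pull the $\omega_{g,n}$ back to the $z$-sphere. The function $y$ is holomorphic off the segment $[A^{-1},A]$. Put $\log z=\sqrt{ft}\,s$. On $\frac14\le|s|\le4$ the functions $x/\sqrt{ft}$ and $y\sqrt{f/t}$ are holomorphic in $\sqrt t$, with limits $s+1/s$ and $-1/s$.

So for small $t$ there is an annulus that $x$ maps two-to-one onto $D=\{|x|<3\sqrt{ft}\}$, and it contains both zeros of $dx$. Let $I\subset D$ be the segment joining the two branch points. Its preimage in the annulus is a closed curve. This curve cuts the sphere into discs $\Sigma_+\ni0,-1,\infty$ and $\Sigma_-\ni A^{-1},1,A$. Both discs are preserved by $z\mapsto1/z$, which sends $x$ to $-x$.

The function $e^x$ is meromorphic on $\Sigma_+$. It has one simple pole there, and its boundary values lie on the arc $e^I$. By the argument principle it maps $\Sigma_+$ biholomorphically onto $\CP\setminus e^I$. Likewise $e^{x/f}$ maps $\Sigma_-$ biholomorphically onto $\CP\setminus e^{I/f}$. The points $z=-1$ and $z=1$, respectively, go to $-1$. Let $z_\pm(x)\in\Sigma_\pm$ denote the inverse maps.

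Suppose that $F$ is holomorphic on $\Sigma_\pm$ and takes opposite values at the two poles of $dx$ in this disc. Then
\begin{equation}\label{eq:Cauchy}
F(x)=\frac1{2\pi\ii}\oint k_\pm(x-u)F(u)\,du ,
\end{equation}
where the contour goes counterclockwise around $I$ and leaves $x$ outside. Indeed, the difference of the two sides extends holomorphically across the slit. It is therefore constant, and it takes opposite values at two points.

For signs $a_i$ put $W_{g,n}^{a_1\dots a_n}=\omega_{g,n}(z_{a_1}(x_1),\dots,z_{a_n}(x_n))/dx_1\cdots dx_n$, with one exception: in defining $W_{0,2}^{aa}$ we subtract
\[
b_a=-k_a'(x_1-x_2)+\epsilon^2k_a'(x_1+x_2).
\]
This removes the poles of
\[
B=\frac{dz_1dz_2}{(z_1-z_2)^2}-\epsilon^2\frac{dz_1dz_2}{(1-z_1z_2)^2}
\]
on $\Sigma_a^2$. By the linear loop equations, summing over one sign $a_i$ gives a function holomorphic in $x_i\in D$. Define
\[
M_{g,n}(\phi_1,\dots,\phi_n)=\Big(\frac{-1}{2\pi\ii}\Big)^n\oint\cdots\oint W_{g,n}^{+\dots+}\prod_i\phi_i(x_i)\,dx_i .
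\]
Let $\E'$ be the formal expectation for which the joint cumulant of $\tr\phi_1,\dots,\tr\phi_n$ is $\sum_g\hbar^{2g-2+n}M_{g,n}$.

\begin{lemma}\label{lem:J}
The joint $\E'$-cumulant of $J_{a_1}(x_1),\dots,J_{a_n}(x_n)$ is $\sum_g\hbar^{2g-2+n}W_{g,n}^{a_1\dots a_n}$, where
\[
J_+(x)=-\tr k_+(x-u)+\epsilon l_+(x),\qquad J_-(x)=\tr k_-(x-u)-\epsilon l_-(x)-\frac x{f\hbar}.
\]
\end{lemma}

\begin{proof}
Let $(g,n)\ne(0,1),(\frac12,1)$. In each variable, $W_{g,n}^{a_1\dots a_n}$ is holomorphic on $\Sigma_{a_i}$ and vanishes at the poles of $dx$. Apply \eqref{eq:Cauchy} in every variable. Under the integral, the linear loop equations let us replace each index $-$ by $+$ at the cost of a sign.

For $(0,1)$ do the same with $y$ on $\Sigma_+$ and with $y+x/f=(\log z)/f$ on $\Sigma_-$. For $(\frac12,1)$ use $W^\pm_{1/2,1}\mp\epsilon l_\pm$. These two functions are holomorphic, since at $z=\mp1$ the form $\omega_{1/2,1}$ has residue $\pm\epsilon/2$ and $l_\pm dx$ has residue $1/2$. All four functions are odd in $x$, so \eqref{eq:Cauchy} applies.
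\end{proof}

\subsection{Proof of Theorem~\ref{thm:TR}}
We check the hypotheses of Lemma~\ref{lem:unique} for $\E'$. The residue theorem on $\Sigma_+$ gives $M_{0,1}(1)=t$ and $M_{1/2,1}(1)=\epsilon/2$. It also shows that every other $M_{g,n}$ vanishes when one argument is $1$. For $\epsilon\ne0$ each $W_{g,n}$ is odd in each variable, so odd functions have zero trace.

In the coordinate $s$, the forms $t^{-1}\omega_{0,1}$, $\omega_{1/2,1}$ and $B$ are holomorphic in $\sqrt t$, and the zeros of $dx$ remain simple at $t=0$. By \eqref{eq:TR}, $t^{2g-2+n}\omega_{g,n}$ is holomorphic in $\sqrt t$. Hence the moments of degree $d$ lie in $t^{d/2}\C((\mathsf n^{-1}))[[t^{1/2}]]$.

It remains to verify \eqref{eq:SD}. Evaluate $\cQ_{g,n}/dx^2$ at $(z,\sigma z)=(z_+(x),z_-(x))$. It is symmetric in the two sheets, hence meromorphic near $I$. By the quadratic loop equations it is regular at the ends of $I$. The only other possible pole on $I$ comes from $B(z_+,z_-)$ in $\cQ_{1,0}$. It lies at $x=0$, where $z_+z_-=1$, and its principal part is $-\epsilon^2/(4x^2)$.

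Integrate the other variables against the $\phi_i$ as in the definition of $M_{g,n}$, along circles that enclose $\pm x$. The subtracted term $b_+(x,x_i)$ contributes $-(1+\epsilon^2)\phi_i'(x)$. Passing from cumulants to moments and using Lemma~\ref{lem:J}, we find that
\[
\E'\bigg[\Big(J_+J_-+\frac{\epsilon^2}{4x^2}\Big)\prod_i\tr\phi_i-(1+\epsilon^2)\sum_i\phi_i'J_-\prod_{j\ne i}\tr\phi_j\bigg]
\]
is holomorphic near $I$. Multiply it by $h(x)$ and integrate around $I$. We have $\frac1{2\pi\ii}\oint h\phi_i'J_-dx=\tr(h\phi_i')$ and
\[
\frac1{2\pi\ii}\oint hJ_+J_-\,dx=\frac{\tr(uh)}{f\hbar}-\frac12(\tr\otimes\tr)\mathsf K_h+\epsilon\tr(hl),
\]
so the result is \eqref{eq:SD}.

Thus $\E$ and $\E'$ both have the moments $U_m$. Now $\langle\prod p_{\mu_i}\rangle_f$ expands in $\C[\mathsf n]((\hbar))$, and Lemma~\ref{lem:SD} holds for infinitely many $N$. Hence $\E'\prod\Tr e^{-\mu_iu}=\langle\prod p_{\mu_i}\rangle_f$ as series in $\hbar$ and $t$. Near $X=e^x=0$,
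\[
J_+=\frac t{2\hbar}+\sum_{\mu\ge1}X^\mu\Tr e^{-\mu u}-\frac{\epsilon X^2}{1-X^2},\qquad b_+\,dx_1dx_2=B_X+\epsilon^2d_1d_2\log(1-X_1X_2).
\]
The last terms of these two formulas are exactly the contributions of $-\epsilon p_{2k}$ and $-\epsilon^2p_k^2$ in \eqref{eq:Littlewood} to $\log Z_f^\epsilon$. The theorem now follows from Lemma~\ref{lem:J} with all $a_i=+$. \qed

\section{Disc and annulus functions of an arbitrary knot}\label{sec:knots}

In this section $K$ is any knot with framing $f\in\Z$, and $X=e^x$.

\subsection{Branches of the disc function}
For transcendental $A$ let $\Gamma_A$ be the group of all $c\in\C^*$ having a positive power in $\overline{\Q}^{\,*}A^{\Z}$. The quotient $\C^*/\Gamma_A$ is torsion free.

\begin{lemma}\label{lem:K2}
The series $Y=e^\eta$ is algebraic over $\Q(A,X)$. For transcendental $A$, the leading Puiseux coefficient of every branch of $Y$ at $X=0$ or $X=\infty$ lies in $\Gamma_A$.
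\end{lemma}

\begin{proof}
We use the theorem of Garoufalidis, Lauda and L\^e in the form that counts the rank as an additional variable~\cite[Section~1]{GLL}: the function $(r,N)\mapsto H_{(r)}(K)|_{A=q^N}$ is $q$-holonomic in both variables. Extend it by zero to negative arguments. A $q$-holonomic function of two variables is annihilated by a nonzero polynomial in any three of the four generators of the quantum Weyl algebra~\cite{GL}.

Hence $\Psi(X,A)=\sum_rH_{(r)}(K)X^r$ satisfies nontrivial equations
\[
\sum_ja_j\Psi(q^jX,A)=0,\qquad\sum_ja'_j\Psi(X,q^jA)=0,\qquad a_j,a_j'\in\Q[q,A,X].
\]
They hold at $A=q^N$ for all large $N$, and therefore identically. We may assume that in each equation some coefficient is nonzero at $q=1$. Since $\Psi=Z_K|_{p_k=X^k}=\exp(\hbar^{-1}H_{0,1}+O(1))$, dividing by $\Psi$ and letting $\hbar\to0$ shows that $e^{\eta/2}$ and $W=\exp(\p_tH_{0,1})$ are algebraic.

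We have $\p_t\log Y=X\p_X\log W$. This identity is preserved by every embedding of $\Q(A,X,Y,W)$ over $\Q(A,X)$ into Puiseux series in $X^{\pm1}$ with coefficients in $\overline{\Q(A)}$. Compare the constant terms. If $c(A)$ is the leading coefficient of $Y$, then $\p_t\log c$ is the leading exponent of $W$, a rational number. So $c$ is an algebraic constant times a rational power of $A$.
\end{proof}

\subsection{Formal structure at \texorpdfstring{$A=1$}{A=1}}

\begin{lemma}\label{lem:formal}
There are $m_i,m_{i,j}\in t\Q[[t]]$, tending to zero $t$-adically, such that
\begin{equation}\label{eq:moments}
\eta=-\frac t2-\sum_{i\ge0}m_i\frac{(-\p_x)^i}{i!}k_+(x),\qquad\beta=\sum_{i,j\ge1}m_{i,j}\frac{(-\p_{x_1})^i(-\p_{x_2})^j}{i!\,j!}k_+(x_1)k_+(x_2).
\end{equation}
They satisfy $m_0=t$, $m_1=0$ and $m_{1,j}=fj\,m_{j-1}$. The series $v=\sum m_ix^{-i-1}$ and $G=\sum m_{i,j}x_1^{-i-1}x_2^{-j-1}$ satisfy
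\begin{equation}\label{eq:free}
x=\frac tv+fv+t\,r(v),\qquad G+\frac1{(x_1-x_2)^2}=\Big(\frac1{(v_1-v_2)^2}+R(v_1,v_2)\Big)v_1'v_2'.
\end{equation}
Here $v_i=v(x_i)$, the prime is $\p_x$, and $r,R$ are power series over $\Q[[t]]$. At $t=0$ the series $R$ depends only on $v_1-v_2$.
\end{lemma}

\begin{proof}
We use standard facts on the framed Kontsevich integral~\cite{BN,LM}. Its $\mathfrak{gl}_N$ weight systems give the $H_\lambda(K)$. Its preimage under the symmetrization map is the exponential, for disjoint union, of $f/2$ times the strut plus a series of connected diagrams with at least one loop.

The weight system turns this preimage into an invariant differential operator with constant coefficients on $\mathfrak{gl}_N$. Applying the operator at the origin, after the substitution $M\mapsto-M$, defines a formal expectation $\E$ on functions of a matrix $M$. It satisfies $\E\,s_\lambda(e^{-M})=H_\lambda(K)$ for $t=N\hbar$.

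A connected diagram with $\ell$ loops contributes to $\log\E\,e^{\Tr(M\Lambda)/\hbar}$ a multiple of $\hbar^{\ell-1}$ times a signed sum over its thickenings. A thickening of genus $h$ with $b$ boundary circles has $\ell=2h+b-1$. It gives one factor $\Tr\Lambda^i$ for each circle, and $\Tr\Lambda^0=t/\hbar$. Therefore
\begin{equation}\label{eq:cumulants}
\log\E\,e^{\Tr(M\Lambda)/\hbar}=\frac f{2\hbar}\Tr\Lambda^2+\sum_{h\ge0,\,n\ge1}\frac{\hbar^{2h-2+n}}{n!}\sum_{i_1,\dots,i_n\ge1}a^{(h)}_{i_1\dots i_n}\prod_j\frac{\Tr\Lambda^{i_j}}{i_j}
\end{equation}
with coefficients in $\Q[[t]]$. Since $\ell\ge1$, each $a_i^{(0)}$ is divisible by $t$. Put $t\,r(v)=\sum a_i^{(0)}v^{i-1}$ and $R=\sum a^{(0)}_{ij}v_1^{i-1}v_2^{j-1}$. Only one-loop diagrams, that is, wheels, contribute to $R|_{t=0}$. A wheel gives the trace of a power of $\operatorname{ad}\Lambda$, which is a sum of powers of differences of eigenvalues. So $R|_{t=0}$ depends only on $v_1-v_2$.

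Let $m_i$ be the coefficient of $\hbar^{-1}$ in $\E\Tr M^i$, and let $m_{i,j}$ be that of $\hbar^0$ in the covariance of $\Tr M^i$ and $\Tr M^j$. Replacing $\Lambda$ by $t\Lambda$ in \eqref{eq:cumulants} shows that the free cumulants of $M$ of first and second order are $t^{i-1}(f\delta_{i,2}+a_i^{(0)})$ and $t^{i+j}a_{ij}^{(0)}$. Equations \eqref{eq:free} are then Voiculescu's $R$-transform formula and its second-order version, due to Collins, Mingo, \'Sniady and Speicher~\cite{CMSS}. These are universal polynomial identities between moments and cumulants, so they apply to a formal expectation.

They show that the coefficients of $v$ and $G$ in $t$ are polynomials in $1/x$, respectively in $1/x_1$ and $1/x_2$, and that $v=G=0$ at $t=0$. This gives the $t$-adic convergence. Formula \eqref{eq:moments} follows from $\sum_{\mu\ge1}X^\mu e^{-\mu u}=-\frac12-k_+(x-u)$.

Finally, in a connected diagram with a loop every leg enters a commutator. So the sum over $h,n$ in \eqref{eq:cumulants} is unchanged when a scalar is added to $\Lambda$. Differentiating in this scalar gives $\E[\Tr M\cdot F(M)]=f\hbar\,\E[\p_cF(M+c)|_{c=0}]$ for all $F$. Take $F=1$ and $F=\Tr M^j$.
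\end{proof}

\subsection{Analytic continuation}
For small $\delta>0$ let $D=\{|x|<2\delta\}$, viewed as a neighborhood of $X=1$. Let $V\subset\CP$ be the complement of $\{|x|\le\delta\}$. Contour integrals are taken counterclockwise along a circle in $D\cap V$.

\begin{proposition}\label{prop:analytic}
Assume that $\beta$ is algebraic over $\Q(A,X_1,X_2)$. There is $\delta>0$ such that the following holds for all small $t\ne0$.
\begin{enumerate}
\item[(i)] The functions $\eta$ and $\beta$ are holomorphic on $V$ and $V^2$. We have $\eta|_{X=\infty}=-t$ and
\[
\frac1{2\pi\ii}\oint\eta\,dx=-t,\qquad\oint x\eta\,dx=0,\qquad\frac1{2\pi\ii}\oint x_1\beta\,dx_1=f\,\p_{x_2}\eta(x_2).
\]
\item[(ii)] Let $f\ne0$. There is a double cover $\cA\to D$, branched at two points $\pm2\sqrt{ft}+O(t)$, such that $Y$ continues to a holomorphic nowhere zero function on $\cA$, and $\beta$ continues meromorphically to $\cA^2$.
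\item[(iii)] Let $f\ne0$, and let $\beta^{\mathrm{odd}}$ be the alternating sum of the four branches of $\beta$ from \textup{(ii)}. On $(D\cap V)^2$,
\[
\beta^{\mathrm{odd}}=\frac2{(x_1-x_2)^2}+E(x_1,x_2;t).
\]
Here $E$ is holomorphic, also at $t=0$, and $E(x,x;0)$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
We use a consequence of Artin's approximation theorem~\cite{Art}: a formal power series that is algebraic over the ring of convergent series is convergent.

(i) By \eqref{eq:moments}, the coefficients of $\eta$ and $\beta$ in $t$ are rational functions with poles only where a variable equals $1$. So $Y$ and $\beta$ have formal Taylor expansions at every point of $\overline V\times\{0\}$ and $\overline V^2\times\{0\}$. These expansions are algebraic, hence convergent. Compactness gives a uniform radius of convergence in $t$. The identities now follow term by term from Lemma~\ref{lem:formal}.

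(ii) Put $u=t/v=x-fv-t\,r(v)$ and consider
\[
\cO=\C[[x,t,v]]\big/\big(fv^2-xv+t+tv\,r(v)\big)=\C[[u,v]].
\]
By Weierstrass preparation, $\cO$ is free over $\C[[x,t]]$ with basis $1,v$. It embeds in $\C((x))[[t]]$ by $v\mapsto v(x)=t/x+\cdots$. Denote conjugation in this quadratic extension by a bar. Then
\[
\bar v=x/f+O(t),\qquad f^2(v-\bar v)^2=x^2-4ft+O(tx,t^2).
\]
By \eqref{eq:moments}, $\eta\in-v+t\C[[x,t]]$. So $Y$ is a unit of $\cO$, and $\vartheta=Y-\bar Y$ is a unit times $v-\bar v$. By Lemma~\ref{lem:K2}, the series $Y+\bar Y$ and $\vartheta^2$ in $\C[[x,t]]$ are algebraic, hence convergent. Let $\cA$ be the Riemann surface of $\vartheta$ over $D$. This proves the claims about $\cA$ and $Y$.

Put $\cO_2=\C[[x_1,x_2,t]][\vartheta_1,\vartheta_2]$. We claim that
\begin{equation}\label{eq:O2}
(x_1-x_2)^2\vartheta_1\vartheta_2\,\beta\in\cO_2.
\end{equation}
Write $k_+=1/x+k_0$ and $G_i(x)=\sum_jm_{i,j}x^{-j-1}$. Modulo $\C[[x_1,x_2,t]]$,
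\begin{equation}\label{eq:split}
\beta=G+\sum_i\frac{(-\p)^ik_0(x_1)}{i!}\,G_i(x_2)+\sum_i\frac{(-\p)^ik_0(x_2)}{i!}\,G_i(x_1).
\end{equation}
Up to sign, $v/v'$ is the Jacobian of $(u,v)\mapsto(x,t)$, which is a unit times $\vartheta$. Thus $\vartheta v'/v\in\cO$. Also $x_1-x_2=(v_1-v_2)\big(F-t/(v_1v_2)\big)$ with $F\in\cO_2$, so
\[
\frac{(x_1-x_2)^2v_1v_2}{(v_1-v_2)^2}=F^2v_1v_2-2Ft+u_1u_2\in\cO_2.
\]
With \eqref{eq:free}, this proves \eqref{eq:O2} for the term $G$.

For the other terms, take a residue at $x_1=\infty$ in \eqref{eq:free}:
\[
G_i(x_2)+ix_2^{i-1}=-v_2'\Res_{v_1=0}\;x(v_1)^i\Big(\frac1{(v_1-v_2)^2}+R(v_1,v_2)\Big)dv_1 .
\]
The series $x^i$ is a combination of monomials $u^av^b=t^av^{b-a}$ with $a+b\ge i$. Such a monomial contributes to the residue only if $a>b$. Its contribution is then $(a-b)u_2^av_2^b/v_2$ plus an element of $t^a\cO$. Hence $\vartheta G_i\in(u,v)^i\cO$. So the sums in \eqref{eq:split} converge in $(\vartheta_1\vartheta_2)^{-1}\cO_2$. This is compatible with the embedding, which sends $(u,v)^i$ to series of weight at least $i$ when $x,t$ have weights $1,2$. This proves \eqref{eq:O2}.

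Write \eqref{eq:O2} in the basis $1,\vartheta_1,\vartheta_2,\vartheta_1\vartheta_2$. The element and its conjugates are algebraic over the convergent series. So are the four coefficients, which therefore converge. This continues $\beta$ to $\cA^2$.

(iii) Only $G$ in \eqref{eq:split} contributes to $\beta^{\mathrm{odd}}$. So $\beta^{\mathrm{odd}}$ is the alternating sum of four branches of the right side of the second equation in \eqref{eq:free}. Work modulo $t\,\C[[x_1,x_2]][x_1^{-1},x_2^{-1}][[t]]$. The branch $(v_1,v_2)$ gives $(x_1-x_2)^{-2}$. The two mixed branches give $0$. The branch $(\bar v_1,\bar v_2)$ gives $(x_1-x_2)^{-2}+f^{-2}R(x_1/f,x_2/f)|_{t=0}$. By \eqref{eq:O2}, $(x_1-x_2)^2\beta^{\mathrm{odd}}$ is holomorphic on $(D\cap V)^2$ for $t$ near $0$. The claim follows, since $R|_{t=0}$ is constant on the diagonal.
\end{proof}

\section{Rigidity of the spectral curve}\label{sec:rigidity}

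\subsection{Notation and conventions}
Let a compact spectral curve compute $K$ at a transcendental number $A_0$. Then $\beta|_{A=A_0}$ is algebraic over $\C(X_1,X_2)$. Its coefficients lie in $\Q(A_0)$, so by linear algebra $\beta$ is algebraic over $\Q(A,X_1,X_2)$. Thus Proposition~\ref{prop:analytic} applies.

The spectral curve, the recursion and Definition~\ref{def:computes} are algebraic in nature, and the $H_{g,n}$ have coefficients in $\Q[A^{\pm1}]$. So for every transcendental $A$ some conjugate of the curve computes $K$ at $A$. Choose such conjugates for a sequence of transcendental numbers $e^{t_j/2}$ with $t_j\to0$. We drop the index $j$, take $t$ as small as needed, and pass to subsequences freely.

For sets of sheets $S_1,S_2$, let $B^{S_1,S_2}$ be the sum of $B$ over $S_1\times S_2$. Its biresidue along $X_1=X_2$ is $|S_1\cap S_2|$. All paths and contours avoid the critical values of $X$.

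\subsection{Guide to the proof}
We first recover from $\beta$ a closed curve that cuts $\Sigma$ in two, as in Section~\ref{sec:classical}. The last identity of Proposition~\ref{prop:analytic}(i) produces a differential on each half. An area inequality shows that its primitive is univalent, so both halves are discs. Lemma~\ref{lem:K2} then prevents the zeros and poles of $X$ from colliding in the rescaled discs as $t\to0$. In the limit, Proposition~\ref{prop:analytic}(iii) leaves room for only one zero and one pole in each disc.

\subsection{A separating curve}

\begin{lemma}\label{lem:Omega}
We have $X^{-1}(V)=V_+\sqcup V_-$, where $V_\pm$ are open and $V_+$ is formed by the sheets in $S$. There are meromorphic differentials $\Omega_\pm$ on $\Sigma$, holomorphic on $V_\pm\cup X^{-1}(D)$ respectively, such that
\begin{equation}\label{eq:Omega}
\Omega_++\Omega_-=dx,\qquad\Omega_+^S=-f\,d\eta .
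\end{equation}
Moreover $f\ne0$.
\end{lemma}

\begin{proof}
Continue $B^{S,S}=\beta\,dx_1dx_2+QB_X$ in the second variable along a loop $c$ in $V$. The right side does not change. So $|S\cap cS|=Q$, that is, $cS=S$. This gives the decomposition.

Let $C$ be the preimage in $V_+$ of a circle in $D\cap V$, and put $\Theta(z)=\frac1{2\pi\ii}\oint_CxB(\cdot,z)$. This form is holomorphic off $C$, and it jumps by $dx$ when $z$ crosses $C$ inwards. Define $\Omega_+=-\Theta$ on the part of $V_+$ outside the circle, and $\Omega_+=dx-\Theta$ elsewhere. Then $\Omega_+$ and $\Omega_-=dx-\Omega_+$ have the stated regularity. The second identity in \eqref{eq:Omega} is the last identity of Proposition~\ref{prop:analytic}(i).

Suppose that $f=0$. Then $\Omega_+^{cS}=0$ for every loop $c$ in $\CP$. As $X\to0$, the ratio $e^*\Omega_+/dx$ tends to $0$ for $e\in S$ and to $1$ for $e\notin S$. So $cS=S$ for all $c$, and $S$ is the whole fiber because $\Sigma$ is connected. By the linear loop equations, $\omega_{g,1}^S$ is then holomorphic on $\CP$ for $g\ge1$, hence zero. So $H_{(1)}(K)$ is a constant multiple of $1/\hbar$. This is impossible for a nonzero rational function of $e^{\hbar/2}$.
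\end{proof}

Now take a base point in $D\cap V$. By the same biresidue argument, a loop in $D$ that lifts to a closed loop in $\cA$ preserves $S$. So the orbit of $S$ under loops in $D$ is $\{S,S'\}$ for some $S'$. The biresidue of $\beta^{\mathrm{odd}}$ is $2(Q-|S\cap S'|)$, and it equals $2$ by Proposition~\ref{prop:analytic}(iii). Hence $S\setminus S'=\{e_+\}$ and $S'\setminus S=\{e_-\}$ are single sheets. They have the same monodromy over $D$ as $\cA$, so they form a component of $X^{-1}(D)$, which we identify with $\cA$.

Parametrize the annulus $\cA$ by
\[
x=x_0+\tau(s+1/s),\qquad x_0=O(t),\qquad\tau=\sqrt{ft}+O(t),
\]
with $|s|>1$ on the sheet $e_+$. Let $\gamma=\{|s|=1\}$. Let $\Sigma_+$ be the union of $V_+$, the part $|s|>1$ of $\cA$, and the components of $X^{-1}(D)$ formed by $S\cap S'$. Define $\Sigma_-$ in the same way from $V_-$, the part $|s|<1$, and the sheets outside $S\cup S'$. These open sets are disjoint and cover $\Sigma\setminus\gamma$. So $\gamma$ separates $\Sigma$ into the two connected pieces $\Sigma_\pm$. By \eqref{eq:Omega},
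\begin{equation}\label{eq:edge}
e_+^*\Omega_+-e_-^*\Omega_+=f\,d\log(\bar Y/Y).
\end{equation}

\subsection{The curve is rational}
Let $\sim$ be the smallest monodromy-invariant equivalence relation on sheets with $e_+\sim e_-$. It defines a map of compact curves $\pi\colon\Sigma\to\Sigma'$ through which $X$ factors. Let $m$ be its degree.

The image $\pi(\gamma)$ is a simple arc, so its complement is connected. Hence the restriction of $\pi$ to $\Sigma_-$ has a constant degree $m_-$ off this arc. Comparing residues gives
\begin{equation}\label{eq:trace}
\pi_*\Omega_+=m_-\,dx+\varpi,\qquad\varpi\text{ holomorphic on }\Sigma'.
\end{equation}

\begin{lemma}\label{lem:discs}
The curve $\Sigma$ is rational, and $\Omega_\pm=d\varphi_\pm$ with $\varphi_\pm$ univalent on $\Sigma_\pm$. The image $\varphi_\pm(\Sigma_\pm)$ lies between the discs of radii $\frac56|\tau|$ and $2|\tau|$ about $0$. At the zeros and poles of $X$ in $\Sigma_\pm$ we have $|\varphi_\pm|\le|\tau|/3$.
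\end{lemma}

\begin{proof}
By \eqref{eq:edge} and its continuations, $m\Omega_+-\pi^*\pi_*\Omega_+$ is locally $d\log$ of a monomial in branches of $Y$. Such a monomial is algebraic, so the periods of this form lie in $2\pi\ii\Q$. By \eqref{eq:trace}, the same is true of $\Omega_\pm\mp\pi^*\varpi/m$.

Let $\varphi_\pm$ be primitives of these two forms. For some integer $L\ge1$, the same for all terms of the sequence, $e^{L\varphi_\pm}$ is single valued and holomorphic on $\Sigma_\pm\cup\cA$. Indeed, the degrees of $X$ and $Y$ bound the denominators of the periods. The functions $\varphi_\pm$ themselves are single valued on $\cA$, since $\gamma$ bounds $\Sigma_\pm$. Write $\varphi_+=\sum a_ks^k$ and $\varphi_-=\sum b_ks^k$, normalized by $a_0=b_0=0$. Then
\[
\varphi_++\varphi_-=\tau(s+1/s).
\]

Put $\varrho=\delta/|\tau|$. The Dirichlet integral of the single valued harmonic function $\operatorname{Re}\varphi_+$ over $\Sigma_+\setminus\{1<|s|<\varrho\}$ is nonnegative. By Green's formula this says
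\[
\alpha^2:=\sum_{k>0}k|a_k|^2\varrho^{2k}\le\sum_{k>0}k|a_{-k}|^2\varrho^{-2k}.
\]
Put $\alpha'^2=\sum_{k>0}k|b_{-k}|^2\varrho^{2k}$. Since $a_{-k}=\tau\delta_{k,1}-b_{-k}$, we get $\alpha\le|\tau|/\varrho+\alpha'/\varrho^2$. The same argument on $\Sigma_-$ gives $\alpha'\le|\tau|/\varrho+\alpha/\varrho^2$. So $\alpha,\alpha'\le2|\tau|/\varrho$, and
\[
\varphi_\pm=\tau\big(s^{\mp1}+O(\varrho^{-2})\big)\qquad\text{on }\tfrac15\le|s|\le5 .
\]

In particular $|e^{L\varphi_\pm}-1|<1$ on $\gamma$, and hence on $\Sigma_\pm$ by the maximum principle. So $\varphi_\pm$ is single valued on $\Sigma_\pm$. It maps $\gamma$ injectively onto a curve close to the circle of radius $|\tau|$. By the argument principle it maps $\Sigma_\pm$ biholomorphically onto the interior of that curve. Thus $\Sigma$ is a sphere and $\varpi=0$. The last claim follows from the maximum principle applied beyond the circle $|s|=4^{\pm1}$.
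\end{proof}

\subsection{Zeros and poles of \texorpdfstring{$X$}{X}}
The field automorphisms identify the zeros and poles of $X$ for all terms of the sequence. After passing to a subsequence, their distribution between $\Sigma_+$ and $\Sigma_-$ does not depend on the term.

\begin{lemma}\label{lem:rational}
If $z,z'\in\Sigma_\pm$ are zeros or poles of $X$, then $(\varphi_\pm(z)-\varphi_\pm(z'))/t$ is a rational number that is constant along a subsequence.
\end{lemma}

\begin{proof}
The forms $\Omega_\pm$ have simple poles with integer residues. So $\Phi_\pm=e^{\varphi_\pm}$ extend to rational functions on $\Sigma$. The divisor of $\Phi_\pm$ is the part of the divisor of $X$ in $\Sigma_\mp$, and $\Phi_+\Phi_-/X$ is constant.

For a sheet $e$ near $X=0$ or $X=\infty$, let $\operatorname{lc}(e)\in\C^*/\Gamma_A$ be the class of the leading Puiseux coefficient of $\Phi_+\circ e$. By \eqref{eq:edge},
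\[
(\Phi_+\circ e_+)/(\Phi_+\circ e_-)=(\bar Y/Y)^f,
\]
since both sides equal $1$ at a branch point of $\cA$. So by Lemma~\ref{lem:K2}, $\operatorname{lc}$ is constant on each class of $\sim$. By \eqref{eq:trace}, the product of $\Phi_+\circ e$ over a class is $c\,X^{m_-}$, with the same constant $c$ for all classes. Thus $\operatorname{lc}(e)^m=[c]$. Since $\C^*/\Gamma_A$ is torsion free, $\operatorname{lc}$ takes a single value. It follows that $\Phi_\pm(z)/\Phi_\pm(z')\in\Gamma_A$.

For one term of the sequence write $(\Phi_\pm(z)/\Phi_\pm(z'))^a=c_0A^b$, with integers $a\ge1$ and $b$ and with $c_0$ algebraic. The ratio depends only on the divisors. So the same relation holds for every term, with $c_0$ replaced by one of its finitely many conjugates. Pass to a subsequence with fixed $c_0$. Then $a(\varphi_\pm(z)-\varphi_\pm(z'))-bt/2$ is a logarithm of $c_0$, and it tends to $0$ by Lemma~\ref{lem:discs}. So it is eventually $0$.
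\end{proof}

\begin{lemma}\label{lem:two}
Each of $\Sigma_+$ and $\Sigma_-$ contains exactly one zero and one pole of $X$, not counting multiplicities.
\end{lemma}

\begin{proof}
Each $V_\pm$ is nonempty and has the same degree over $0$ and over $\infty$. Choose a zero $o_\pm\in\Sigma_\pm$ of $X$ and put $\xi_\pm=(\varphi_\pm-\varphi_\pm(o_\pm))/t$. By Lemma~\ref{lem:discs}, this is a coordinate on $\Sigma_\pm$ whose image contains the disc of radius $T=|\tau|/(2|t|)$ about $0$. Note that $T\to\infty$.

By Lemma~\ref{lem:rational}, the zeros and poles of $X$ in $\Sigma_\pm$ have fixed coordinates $c_i$. These are distinct, by univalence. Let $r_i$ be the orders of $X$ at these points, so that $\sum r_i=0$, and put $X_\pm(\xi)=\prod(\xi-c_i)^{r_i}$. This rational function does not depend on $t$, and $X_\pm(\infty)=1$. The ratio $X/X_\pm(\xi_\pm)$ is holomorphic on $\Sigma_\pm$ and tends to $1$ on $\gamma$. So it tends to $1$ uniformly.

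Over a small disc in $D\cap V$, the function $X$ stays away from $1$, so the functions $\xi_\pm\circ e_\pm$ are bounded. Along a subsequence they converge to holomorphic functions $\psi_\pm(x)$ with $X_\pm(\psi_\pm(x))=e^x$.

Let $z$ be a global coordinate on $\Sigma$, so that $B=dz_1dz_2/(z_1-z_2)^2$. The form $\beta^{\mathrm{odd}}dx_1dx_2$ is the alternating sum of $B$ over the sheets $e_\pm$. With $\{\cdot,\cdot\}$ the Schwarzian derivative, this gives
\[
E(x,x;t)=\tfrac16\{z\circ e_+,x\}+\tfrac16\{z\circ e_-,x\}-2B(e_+(x),e_-(x))/dx^2 .
\]
The inverses of $\xi_\pm$ are univalent on discs of radius $T$ and have disjoint images. By the Kraus--Nehari bound~\cite{Pom}, $\{z,\xi_\pm\}=O(T^{-2})$ on bounded sets. Likewise $B/(d\xi_+d\xi_-)=O(T^{-2})$ on bounded sets. To see this, choose $z$ equal to $0$ and $\infty$ at the two points, and apply Koebe's quarter theorem to $z$ and to $1/z$. By the chain rule for the Schwarzian, we obtain in the limit
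\begin{equation}\label{eq:Schwarz}
\{\psi_+,x\}+\{\psi_-,x\}=6E(x,x;0).
\end{equation}
The right side is constant by Proposition~\ref{prop:analytic}(iii).

Suppose that one of $X_\pm$ has more than two distinct zeros and poles. Then its logarithmic differential has a zero. Continue \eqref{eq:Schwarz} along a path on which the corresponding function $\psi_\pm$ approaches this zero, as $x\to x_*\in\C$. An inverse branch at a point of ramification index $d\ge1$ has Schwarzian
\[
\frac{1-d^{-2}+o(1)}{2(x-x_*)^2}.
\]
Both leading coefficients in \eqref{eq:Schwarz} are nonnegative, and one is positive. So the left side is unbounded, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}
By Lemma~\ref{lem:two}, $X$ has a zero and a pole of order $Q$ in $\Sigma_+$, and a zero and a pole of some order $P\ge1$ in $\Sigma_-$. Put the first two at $z=0$ and $z=\infty$. Then $O=\{0\}$ and $\Omega_-=Q\,dz/z$, so $Q\log z-\varphi_-$ is constant on $\Sigma_-$. Rescale $z$ so that $\log z$ takes opposite values $-t'/2$ and $t'/2$ at the zero and the pole in $\Sigma_-$.

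Let $x',y'$ be the functions \eqref{eq:curve} with parameters $(P/Q,t')$. Then $\Omega_+=-P\,dy'$, and near $\gamma$ we have $x=Qx'+c$ for a constant $c$. By Lemma~\ref{lem:discs}, $t'$ is small and the segment $\log z\in[-t'/2,t'/2]$ lies in $\Sigma_-$. So $y'$ is holomorphic on $\Sigma_+$, with values $t'/2$ at $0$ and $-t'/2$ at $\infty$. Equation \eqref{eq:Omega} becomes
\begin{equation}\label{eq:final}
f\,d\eta=P\,(dy')^S .
\end{equation}
Integrating from $X=0$ to $X=\infty$ inside $V$ gives $ft=PQt'$, that is, $t'=\nu t$.

The sum of $y'$ over $S\cap S'$ is holomorphic on $D$. So \eqref{eq:final} and Proposition~\ref{prop:analytic}(i) give $\oint_\gamma y'dx\ne0$ and $\oint_\gamma xy'dx=0$. The form $x'y'dx'$ is odd under $\log z\mapsto-\log z$, so its integral around the segment vanishes. Therefore $c=0$ and $X=e^{Qx'}$.

Finally, $dx$ has four simple poles, so its only zeros are the two ramification points of $\cA$. By Definition~\ref{def:computes} and \eqref{eq:final}, the sum of $\nu Q\,dy-dy'$ over $S$ is a constant multiple of $dx$. By continuation the sum over $S'$ is the same. Subtracting, we see that this differential has the same pullback under $e_+$ and $e_-$. So it is invariant under both deck transformations. \qed

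\begin{thebibliography}{ABDKS}

\bibitem[ABDKS]{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Symplectic duality via log topological recursion}, Commun. Number Theory Phys. 18 (2024).

\bibitem[Art]{Art} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968).

\bibitem[BN]{BN} D.~Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995).

\bibitem[BE]{BE} G.~Borot, B.~Eynard, with a section by A.~Weisse, \emph{Root systems, spectral curves, and analysis of a Chern--Simons matrix model for Seifert fibered spaces}, Selecta Math. 23 (2017); arXiv:1407.4500.

\bibitem[BEO]{BEO} G.~Borot, B.~Eynard, N.~Orantin, \emph{Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. 9 (2015); arXiv:1303.5808.

\bibitem[BFM]{BFM} V.~Bouchard, B.~Florea, M.~Mari\~no, \emph{Topological open string amplitudes on orientifolds}, arXiv:hep-th/0411227.

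\bibitem[BEM]{BEM} A.~Brini, B.~Eynard, M.~Mari\~no, \emph{Torus knots and mirror symmetry}, Ann. Henri Poincar\'e 13 (2012); arXiv:1105.2012.

\bibitem[BDKS]{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type}, arXiv:2012.14723.

\bibitem[CC]{CC} L.~Chen, Q.~Chen, \emph{Orthogonal quantum group invariants of links}, Pacific J. Math. 257 (2012); arXiv:1007.1656.

\bibitem[CW]{CW} T.~Claeys, D.~Wang, \emph{Random matrices with equispaced external source}, Comm. Math. Phys. 328 (2014).

\bibitem[CMSS]{CMSS} B.~Collins, J.~A.~Mingo, P.~\'Sniady, R.~Speicher, \emph{Second order freeness and fluctuations of random matrices III. Higher order freeness and free cumulants}, Doc. Math. 12 (2007).

\bibitem[CCGLS]{CCGLS} D.~Cooper, M.~Culler, H.~Gillet, D.~D.~Long, P.~B.~Shalen, \emph{Plane curves associated to character varieties of 3-manifolds}, Invent. Math. 118 (1994).

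\bibitem[DKPSS]{DKPSS} P.~Dunin-Barkowski, M.~Kazarian, A.~Popolitov, S.~Shadrin, A.~Sleptsov, \emph{Topological recursion for the extended Ooguri--Vafa partition function of colored HOMFLY-PT polynomials of torus knots}, arXiv:2010.11021.

\bibitem[DPSS]{DPSS} P.~Dunin-Barkowski, A.~Popolitov, S.~Shadrin, A.~Sleptsov, \emph{Combinatorial structure of colored HOMFLY-PT polynomials for torus knots}, Commun. Number Theory Phys. 13 (2019).

\bibitem[EO]{EO} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

\bibitem[GLL]{GLL} S.~Garoufalidis, A.~D.~Lauda, T.~T.~Q.~L\^e, \emph{The colored HOMFLYPT function is $q$-holonomic}, Duke Math. J. 167 (2018); arXiv:1604.08502.

\bibitem[GL]{GL} S.~Garoufalidis, T.~T.~Q.~L\^e, \emph{A survey of $q$-holonomic functions}, Enseign. Math. 62 (2016).

\bibitem[GM]{GM} S.~Garoufalidis, M.~Mari\~no, \emph{On Chern--Simons matrix models}, arXiv:math/0601390.

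\bibitem[GJKS]{GJKS} J.~Gu, H.~Jockers, A.~Klemm, M.~Soroush, \emph{Knot invariants from topological recursion on augmentation varieties}, Comm. Math. Phys. 336 (2015); arXiv:1401.5095.

\bibitem[GS]{GS} S.~Gukov, P.~Su{\l}kowski, \emph{A-polynomial, B-model, and quantization}, J. High Energy Phys. (2012).

\bibitem[HS]{HS} A.~Hock, S.~Shadrin, \emph{Augmentation curve for torus knots}, arXiv:2610.21585.

\bibitem[LM]{LM} T.~T.~Q.~L\^e, J.~Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. 102 (1996).

\bibitem[LP]{LP} K.~Liu, P.~Peng, \emph{Proof of the Labastida--Mari\~no--Ooguri--Vafa conjecture}, J. Differential Geom. 85 (2010).

\bibitem[Mar]{Mar} M.~Mari\~no, \emph{Chern--Simons theory, matrix integrals, and perturbative three-manifold invariants}, Comm. Math. Phys. 253 (2005).

\bibitem[OS]{OS} P.~Ozsv\'ath, Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

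\bibitem[Pom]{Pom} Ch.~Pommerenke, \emph{Univalent functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem[RJ]{RJ} M.~Rosso, V.~Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications 2 (1993).

\bibitem[SV]{SV} S.~Sinha, C.~Vafa, \emph{SO and Sp Chern--Simons at large $N$}, arXiv:hep-th/0012136.

\end{thebibliography}
\end{document}
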